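# Kendall's Tau Matrix Is Admissible in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a Gaussian model, the unbiased estimator of a covariance matrix can be uniformly improved. It is natural to ask whether the same is true of rank correlation matrices in the nonparametric model for which they are designed. We show that it is not. For every sample size and every dimension, the sample Kendall's tau matrix is admissible under squared Frobenius loss among all estimators, whether or not they are based on ranks. The same holds for each entry, each submatrix and each linear contrast. We also prove that Spearman's rho is admissible, in both its classical and its unbiased form. The proofs rest on a general reduction from continuous distributions to finite multinomial problems. For Kendall's tau, the finite problem is solved by a family of priors whose posterior means converge to the U-statistic itself.

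## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations from a distribution $F$ on $\mathbb R^d$ with continuous marginals, where $n,d\ge2$. With the sign function applied coordinatewise, the sample and population Kendall's tau matrices are

$$
\widehat{\mathbf T}=\frac1{n(n-1)}\sum_{a\ne b}\operatorname{sgn}(X_a-X_b)\operatorname{sgn}(X_a-X_b)^{\mathsf T},
\qquad
\mathbf T(F)=\mathbb E_F\widehat{\mathbf T}.
\tag{1.1}
$$

We ask whether some estimator $\delta$ satisfies

$$
\mathbb E_F\|\delta-\mathbf T(F)\|_F^2\le \mathbb E_F\|\widehat{\mathbf T}-\mathbf T(F)\|_F^2
\quad\text{for all }F,
\tag{1.2}
$$

with strict inequality for at least one $F$. If none does, $\widehat{\mathbf T}$ is *admissible*.

There are good reasons to expect an improvement when $d$ is large. The usual estimators of a Gaussian mean in dimension at least three, and of a Gaussian covariance matrix, are inadmissible (James and Stein, 1961). Shrinkage is now routine in covariance estimation (Ledoit and Wolf, 2004). Moreover, $\widehat{\mathbf T}$ estimates $d(d-1)/2$ parameters without any regularization, and $d$ may far exceed $n$.

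The classical nonparametric admissibility theorems do not answer the question. Cohen and Kuo (1985) treat the empirical distribution function. Yu and Govindarajulu (1995), the closest earlier work, prove that the Mann–Whitney statistic is admissible for continuous distributions. These estimands are linear in each unknown distribution, whereas Kendall's tau is quadratic in $F$. The stepwise Bayes method of Meeden, Ghosh and Vardeman (1985) does apply to nonlinear functionals, in models that contain discrete distributions. However, it puts Dirichlet weights on the observed points. On untied data this multiplies each Kendall coefficient by $(n-1)/(n+1)$, so it certifies a different estimator in a different model.

To our knowledge, the admissibility of the usual Kendall and Spearman coefficients has remained undecided even for $d=2$. We do not know of a printed conjecture in either direction.

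This paper makes three contributions. First, we give a general criterion for a rank statistic to be admissible among all measurable estimators. Secondly, we verify it for $\widehat{\mathbf T}$ and all its linear images, for every $n$ and $d$. In fact, (1.2) forces $\delta=\widehat{\mathbf T}$ almost surely. Thirdly, we verify it by a different argument for the bivariate Spearman coefficient.

### 1.1. More Related Works

Our finite arguments use the limit-of-Bayes idea of Blyth (1951) and the stepwise Bayes idea of Johnson (1971), Hsuan (1979) and Brown (1981). Gutmann (1982) shows that the Stein effect does not arise when independent problems with finite sample spaces are combined. That result does not apply here, because the entries of $\widehat{\mathbf T}$ come from one sample and competitors may use the observed values. Brown (1988) shows that discrete and continuous nonparametric problems can have different answers, so the passage between them needs proof.

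The replacement of a point by a small cluster is the inflation operation from the theory of permutation patterns (Albert and Atkinson, 2005). Our reduction also uses the monotone subsequence theorem of Erdős and Szekeres (1935), and the convexity argument of Erdős (1964) for complete partite hypergraphs.

### 1.2. Notation

We write $(k)_j=k(k-1)\cdots(k-j+1)$, and $|\cdot|$ for the Euclidean norm. A finite family of points in $\mathbb R^d$ is *untied* if no two of them agree in any coordinate. A *rank statistic* is a symmetric function of an untied tuple that depends only on the vectors $\operatorname{sgn}(x_a-x_b)$. It therefore has finite range. The risk of an estimator $\delta$ of $\theta(F)$ is $R(F,\delta)=\mathbb E_F|\delta-\theta(F)|^2$. Estimators may be randomized.

### 1.3. Paper Organization

Section 2 states the general criterion. Section 3 applies it to Kendall's tau matrices and to Spearman's rho. Section 4 discusses the scope of the results. Appendix A contains the complete proofs.

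## 2. A General Criterion for the Admissibility of Rank Statistics

Let $T$ and $\phi$ be $\mathbb R^q$-valued rank statistics of $n$ and $m$ points, respectively. We regard $T$ as an estimator of $\theta(F)=\mathbb E_F\phi(X_1,\dots,X_m)$. It need not be unbiased.

### 2.1. Finite Templates

A *template* is a finite untied family of centers $c_u\in\mathbb R^d$, $u\in\mathcal C$, together with directions $\sigma_u\in\{-1,1\}^d$. The indices $u$ are called *cells*. Choose $r>0$ so small that the cubes

$$
B_u=c_u+(-r,r)^d
$$

have pairwise disjoint projections on every axis. Let $G_u$ be the uniform distribution on the diagonal $\{c_u+t\sigma_u:|t|<r\}$. For a probability vector $p$ on $\mathcal C$, put $G_p=\sum_up_uG_u$.

The cell counts $\nu=(\nu_u)$ of $n$ observations from $G_p$ have multinomial probabilities $P_p(\nu)$. They determine all the sign vectors, up to a relabeling of the observations. Hence $T$ is a function of the counts, which we denote by $T(\nu)$. Likewise $\theta(p):=\theta(G_p)$ is a polynomial in $p$. Neither depends on $r$.

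A *defect* of the template is a pair of functions $g(\nu)\in\mathbb R^q$ and $h(\nu)\ge|g(\nu)|^2$ such that

$$
\sum_\nu P_p(\nu)\Big\{h(\nu)+2\big\langle g(\nu),\,T(\nu)-\theta(p)\big\rangle\Big\}\le0
\quad\text{for every }p.
\tag{2.1}
$$

If $h=|g|^2$, then (2.1) says that $T+g$ is at least as good as $T$ in the multinomial problem. Note that the terms with $h(\nu)=0$ vanish.

### 2.2. Theoretical Properties

We use two assumptions. The first specifies the model $\mathcal F$. The second involves only finite problems.

> **(A1).** Either (a) $\mathcal F$ consists of all distributions on $\mathbb R^d$ with continuous marginals, or (b) $\mathcal F$ is a family of absolutely continuous distributions that is dense, in total variation, among all such distributions.

> **(A2).** Every untied tuple $z_1,\dots,z_n$ can be extended by finitely many centers with directions so that the following holds. For every choice of directions at $z_1,\dots,z_n$, the result is a template, and each of its defects satisfies $h(\nu^*)=0$. Here $\nu^*$ has one observation in each of the cells centered at $z_1,\dots,z_n$.

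Case (b) of (A1) includes all densities, all smooth positive densities, and all finite Gaussian mixtures. We call the cells centered at $z_1,\dots,z_n$ *anchors*.

**Theorem 2.1.** Assume (A1) and (A2). If $R(F,\delta)\le R(F,T)$ for every $F\in\mathcal F$, then $\delta=T$ almost surely under every $F\in\mathcal F$. In particular, $T$ is admissible.

The proof, given in Appendix A.1, has three steps.

**Step (i).** We reduce to a bounded symmetric competitor.

**Step (ii).** If the competitor differs from $T$ with positive probability, we find $n$ long monotone chains of small cubes. The difference persists whenever one cube is taken from each chain.

**Step (iii).** We use these chains as anchors and let their length grow. The risk inequality converges to (2.1) with $h(\nu^*)>0$, contradicting (A2).

**Remark 2.2.** Some condition such as (A2) is needed, even for unbiased rank statistics. The U-statistic for Hoeffding's measure of dependence can be negative, while its estimand cannot. It is therefore dominated by its positive part.

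## 3. Applications to Rank Correlations

### 3.1. Kendall's Tau Matrices

**Theorem 3.1.** Let $n,d\ge2$, let $\mathcal F$ satisfy (A1), and let $\mathcal L$ be any linear map from $d\times d$ matrices to $\mathbb R^q$. If

$$
\mathbb E_F|\delta-\mathcal L\mathbf T(F)|^2\le\mathbb E_F|\mathcal L\widehat{\mathbf T}-\mathcal L\mathbf T(F)|^2
\quad\text{for all }F\in\mathcal F,
$$

then $\delta=\mathcal L\widehat{\mathbf T}$ almost surely under every $F\in\mathcal F$.

Taking $\mathcal L$ to be vectorization answers the question in (1.2). Other choices give a single coefficient, a row, or a difference of two dependent coefficients.

We describe the main identity here and give the proof in Appendix A.2. Suppose the observations fall into $s$ clusters of sizes $N_1,\dots,N_s$. Let $K_{ij}$ be the value of the kernel in (1.1) on a pair from clusters $i$ and $j$. Give the clusters Dirichlet weights with parameters

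$$
(N_1,\dots,N_{s-1},N_s-1).
$$

These parameters sum to $n-1$, so the second moments have the required denominator $n(n-1)$.

Compared with the numerator of $\widehat{\mathbf T}$, there are two errors. The terms $2N_iK_{is}$, $i<s$, are missing, and each cluster $i<s$ has an excess internal weight $2N_i$. We surround cluster $i$ by a monotone layer on which the kernel equals $K_{is}$, and choose the prior so that the whole excess falls on that layer. The errors then cancel in every entry of the matrix at once.

**Remark 3.2.** Theorem 3.1 applies to every thresholding, banding or shrinkage rule. If such a rule differs from $\widehat{\mathbf T}$ on a set of positive Lebesgue measure, then it has strictly larger Frobenius risk at some finite Gaussian mixture.

### 3.2. Spearman's Rho

Let $d=2$. Define $\phi(x_1,x_2,x_3)=1$ if at most one of the three pairs is discordant, and $\phi=-1$ otherwise. Inspection of the six rank patterns shows that $\phi$ is the symmetrization of $3\operatorname{sgn}(x_{11}-x_{21})\operatorname{sgn}(x_{12}-x_{32})$. Thus $\rho(F)=\mathbb E_F\phi$ is the population Spearman coefficient (Hoeffding, 1948).

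Let $R_a$ and $S_a$ be the two ranks of observation $a$. The classical and unbiased estimators are

$$
\widehat\rho=1-\frac{6\sum_a(R_a-S_a)^2}{n^3-n},
\qquad
\widetilde\rho=\binom n3^{-1}\sum_{a<b<c}\phi(X_a,X_b,X_c).
$$

**Theorem 3.3.** Let $\mathcal F$ satisfy (A1). Then $\widehat\rho$ is admissible for $\rho(F)$ for every $n\ge2$, and $\widetilde\rho$ is admissible for every $n\ge3$. In each case, an estimator whose risk is nowhere larger agrees with the given one almost surely under every $F\in\mathcal F$.

The proof, in Appendix A.3, adds one increasing and one decreasing cell to the anchors. Inequality (2.1) then becomes a third-order differential inequality for a polynomial, and this is incompatible with the signs of its extreme coefficients.

## 4. Summary and discussion

We have shown that the nonparametric Kendall's tau matrix has no Stein effect in any dimension, and that Spearman's rho cannot be uniformly improved either. The results are exact at each sample size. They are unchanged if the loss is multiplied by any positive function of $F$. They do not conflict with the gains from regularization under sparsity, but they show that those gains are paid for at other distributions.

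Several questions are not settled here. Theorem 3.3 is bivariate, and we have not proved it for the full Spearman matrix when $d\ge3$. The proofs use the richness of the model, so they do not cover Gaussian or elliptical copula families. They also do not cover the latent correlations $\sin(\pi\tau/2)$, or data with ties.

## Appendix A. Proofs of the Main Theorems

### A.1. Proof of Theorem 2.1

**Step (i).** Let $\Pi$ be the Euclidean projection onto the convex hull of the ranges of $T$ and $\phi$. This compact set contains every $\theta(F)$. Let $\delta'$ be the average of $\Pi\delta$ over the $n!$ orderings of the sample and over any auxiliary randomization. The projection inequality and the orthogonality of conditional expectation give

$$
R(F,\delta)\ge\mathbb E_F|\delta-\Pi\delta|^2+\mathbb E_F|\Pi\delta-\delta'|^2+R(F,\delta').
\tag{A.1}
$$

The function $\gamma=\delta'-T$ is bounded and symmetric, and it satisfies

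$$
\mathbb E_F\big\{|\gamma|^2+2\langle\gamma,\,T-\theta(F)\rangle\big\}\le0,
\qquad F\in\mathcal F.
\tag{A.2}
$$

By (A.1), it suffices to prove that $\gamma=0$ almost surely under each $F\in\mathcal F$.

The left side of (A.2) is continuous in total variation. In case (b) of (A1), we may therefore take $\mathcal F$ to consist of all absolutely continuous distributions. In both cases, $\mathcal F$ now contains the uniform distributions on cubes. It is also closed under finite mixtures, and under conditioning on cubes of positive probability.

**Step (ii).** Suppose that $A=\{|\gamma|>\eta\}$ has $F^n(A)>0$ for some $F\in\mathcal F$ and $\eta>0$. Almost every tuple is untied, so we may choose an untied $(z_1,\dots,z_n)$ in the support of the restriction of $F^n$ to $A$. Take the extension given by (A2) and the cubes $B_u$ of Section 2.1. Label the anchors $1,\dots,n$. Then

$$
F^n\big(A\cap(B_1\times\dots\times B_n)\big)>0.
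$$

Call sets $Q_1,\dots,Q_M$ a *chain of direction $\sigma$* if $\operatorname{sgn}(y-x)=\sigma$ whenever $x\in Q_a$, $y\in Q_b$ and $a<b$.

**Lemma A.1.** For every $M\ge2$ there are chains of cubes $Q_{i1},\dots,Q_{iM}\subset B_i$, $1\le i\le n$, each cube having positive $F$-measure, such that

$$
F^n\big(A\mid Q_{1a_1}\times\dots\times Q_{na_n}\big)\ge\tfrac12
\quad\text{for all }a_1,\dots,a_n.
\tag{A.3}
$$

*Proof.* Let $D_k(w)$ be the dyadic cube of level $k$ containing $w\in\mathbb R^{dn}$. Let $E$ be the set of $w\in A\cap\prod_iB_i$ for which every $D_k(w)$ has positive measure and $F^n(A\mid D_k(w))\to1$. By martingale convergence, $E$ has some probability $\beta>0$ under $\bigotimes_iF(\cdot\mid B_i)$.

For each $i$, draw $M'$ independent points from $F(\cdot\mid B_i)$. Call an $n$-tuple *transversal* if it takes one point from each group. Replacing a single draw in one group by $M'$ draws, and applying Jensen's inequality, changes a lower bound $v$ on the probability that all transversal tuples lie in $E$ to $v^{M'}$. After doing this for all $n$ groups, that probability is at least $\beta^{(M')^n}>0$. Fix an untied outcome in this event.

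Sort each group by its first coordinate, and apply the Erdős–Szekeres theorem to the other $d-1$ coordinates in turn. If $M'$ is large enough, each group contains $M$ points that are monotone in every coordinate. Take the dyadic cubes of a common level around these points. Once the level is high enough, they lie in the open cubes $B_i$, form chains, and satisfy the finitely many conditions (A.3). $\square$

**Step (iii).** Along a subsequence of values of $M$, the directions of the $n$ chains are constant. Assign these directions to the anchors, which completes the template.

For an anchor $i$, put

$$
\mu_i^M=M^{-1}\sum_{a=1}^MF(\cdot\mid Q_{ia}).
$$

For any other cell $u$, choose a chain of $M$ cubes of direction $\sigma_u$ inside $B_u$. Let $\mu_u^M$ be the average of the uniform distributions on them. Then $F_p^M=\sum_up_u\mu_u^M$ belongs to $\mathcal F$ for every $p$.

Let $g_M(\nu)$ and $h_M(\nu)$ be the expectations of $\gamma$ and $|\gamma|^2$ when $\nu_u$ independent points are drawn from each $\mu_u^M$. They do not depend on $p$. Along a further subsequence they converge to limits $g$ and $h$, with $h\ge|g|^2$. By (A.3),

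$$
h(\nu^*)\ge\eta^2/2.
$$

Given the counts, the probability that two observations share a small cube is at most $\binom n2/M$. When no two do, $T=T(\nu)$. The same argument for $\phi$ gives $\theta(F_p^M)\to\theta(p)$. Apply (A.2) to $F_p^M$, condition on the counts, and let $M\to\infty$. All quantities are bounded, so the limit is (2.1). Thus $(g,h)$ is a defect with $h(\nu^*)>0$, contrary to (A2). $\square$

### A.2. Proof of Theorem 3.1

We verify (A2) for $T=\mathcal L\widehat{\mathbf T}$ and $\theta=\mathcal L\mathbf T$.

**Step (i): the template.** Fix an untied tuple $z_1,\dots,z_n$, and for $i\ne j$ put

$$
K_{ij}=\operatorname{sgn}(z_i-z_j)\operatorname{sgn}(z_i-z_j)^{\mathsf T}.
$$

Form a sequence $\sigma_1,\dots,\sigma_{(n-1)2^d}$ from $n-1$ consecutive *rounds*, each of which lists all of $\{-1,1\}^d$.

Cluster $i$ consists of the following cells. The cell $(i,0)$ is the anchor at $z_i$. It has an arbitrary direction and belongs to round $0$. For $\ell\ge1$, the cell $(i,\ell)$ has center $z_i+\ell\kappa\sigma_\ell$ and direction $\sigma_\ell$. Here $\kappa>0$ is so small that centers in different clusters have the same sign vectors as the corresponding anchors.

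The centers are untied. Write $S_{i\ell}=\sigma\sigma^{\mathsf T}$, where $\sigma$ is the direction of $(i,\ell)$. The kernel in (1.1) equals $K_{ij}$ on a pair from different clusters $i$ and $j$. On a pair from cells $(i,\ell')$ and $(i,\ell)$ with $\ell'\le\ell$, it equals $S_{i\ell}$.

Let $N_i$ and $W_i$ be the total count and the total probability of cluster $i$. Let $k_{i\ell}$ and $A_{i\ell}$ be its cumulative count and cumulative probability through cell $\ell$, both taken to be zero before the first cell. Counting ordered pairs gives

$$
\mathbf T(p)=\sum_{i\ne j}W_iW_jK_{ij}
+\sum_{i,\ell}\big(A_{i\ell}^2-A_{i,\ell-1}^2\big)S_{i\ell},
\tag{A.4}
$$

$$
(n)_2\,\widehat{\mathbf T}(\nu)=\sum_{i\ne j}N_iN_jK_{ij}
+\sum_{i,\ell}\big((k_{i\ell})_2-(k_{i,\ell-1})_2\big)S_{i\ell}.
\tag{A.5}
$$

**Step (ii): the induction.** Let $(g,h)$ be a defect. We prove the following claim for $s=1,\dots,n$.

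> If $\nu$ occupies exactly $s$ clusters and uses only rounds $0,\dots,n-s$, then $h(\nu)=0$.

The case $s=n$ gives $h(\nu^*)=0$.

Suppose that $s$ is the first value for which the claim fails. Relabel the clusters so that a counterexample occupies $1,\dots,s$. Let $\mathcal D$ consist of:

- all cells of these clusters in rounds $0,\dots,n-s$;
- for each $i<s$, one cell $(i,\ell)$ of round $n-s+1$ with $S_{i\ell}=K_{is}$.

The latter cells exist because each round contains every direction.

Let $\mathcal S$ be the set of count vectors supported on $\mathcal D$ for which $h>0$. It is nonempty. Every member of $\mathcal S$ occupies all $s$ clusters. Indeed, one that occupied $s'<s$ clusters would use only rounds up to $n-s+1\le n-s'$, contradicting the claim for $s'$.

For $\nu\in\mathcal S$, let $\lambda_i(\nu)$ be the index of the first occupied cell in cluster $i$. Choose $\nu^0\in\mathcal S$ to maximize $\sum_i\lambda_i$. Delete from $\mathcal D$ all cells $(i,\ell)$ with $\ell<\lambda_i(\nu^0)$, and let $\mathcal S_0$ consist of the members of $\mathcal S$ supported on the remaining cells. Then $\nu^0\in\mathcal S_0$. By maximality, $\lambda_i(\nu)=\lambda_i(\nu^0)$ for all $i$ and all $\nu\in\mathcal S_0$.

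Renumber the remaining cells of cluster $i$ as $1,\dots,L_i$, preserving their order. Formulas (A.4) and (A.5) still hold on these cells. Moreover,

$$
k_{i1}\ge1\quad(i\le s,\ \nu\in\mathcal S_0),
\qquad
S_{iL_i}=K_{is}\quad(i<s).
\tag{A.6}
$$

From now on $p$ is supported on the remaining cells, so only members of $\mathcal S_0$ contribute to (2.1).

**Step (iii): the priors.** Parametrize the strictly positive $p$ on these cells by $W=(W_1,\dots,W_s)$ and the ratios

$$
b_{i\ell}=A_{i\ell}/A_{i,\ell+1}\in(0,1),
\qquad 1\le\ell<L_i.
$$

The likelihood factorizes as

$$
P_p(\nu)\ \propto\ \prod_{i=1}^sW_i^{N_i}
\prod_{\ell<L_i}b_{i\ell}^{\,k_{i\ell}}(1-b_{i\ell})^{k_{i,\ell+1}-k_{i\ell}}.
$$

For $\varepsilon>0$, use the possibly improper prior with density

$$
W_s^{\varepsilon-2}\prod_{i<s}W_i^{-1}
\prod_{i=1}^s\prod_{\ell<L_i}b_{i\ell}^{\,\varepsilon-2}(1-b_{i\ell})^{e_{i\ell}-1},
\tag{A.7}
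$$

where $e_{i\ell}=1$ if $i<s$ and $\ell=L_i-1$, and $e_{i\ell}=\varepsilon$ otherwise. When $s=1$, the factor in $W$ is the point mass at $W_1=1$.

Fix $\nu\in\mathcal S_0$. By (A.6), the integral $m_\varepsilon(\nu)$ of $P_p(\nu)$ against this prior is finite and positive. Under the posterior, $W$ and the $b_{i\ell}$ are independent, with

$$
W\sim\mathrm{Dirichlet}(N_1,\dots,N_{s-1},N_s-1+\varepsilon),
$$

$$
b_{i\ell}\sim\mathrm{Beta}\big(k_{i\ell}-1+\varepsilon,\ k_{i,\ell+1}-k_{i\ell}+e_{i\ell}\big).
$$

Denote posterior expectation by $\mathbb E_\varepsilon$.

**Lemma A.2.** For every $\nu\in\mathcal S_0$, we have $\mathbb E_\varepsilon\mathbf T(p)\to\widehat{\mathbf T}(\nu)$ as $\varepsilon\downarrow0$.

*Proof.* The Dirichlet parameters sum to $n-1+\varepsilon$. Hence, for $i,j<s$ with $i\ne j$,

$$
\begin{aligned}
(n)_2\,\mathbb E_\varepsilon W_iW_j&\to N_iN_j,
&\qquad (n)_2\,\mathbb E_\varepsilon W_iW_s&\to N_iN_s-N_i,\\
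(n)_2\,\mathbb E_\varepsilon W_i^2&\to(N_i)_2+2N_i,
&\qquad (n)_2\,\mathbb E_\varepsilon W_s^2&\to(N_s)_2.
\end{aligned}
\tag{A.8}
$$

We next show that

$$
(n)_2\,\mathbb E_\varepsilon A_{i\ell}^2\to(k_{i\ell})_2
\quad\text{unless }i<s\text{ and }\ell=L_i.
\tag{A.9}
$$

For $(i,\ell)=(s,L_s)$, this is part of (A.8). For $i<s$ and $\ell=L_i-1\ge1$, the Beta parameters sum to $N_i+\varepsilon$, so

$$
\mathbb E_\varepsilon b_{i\ell}^2\to\frac{(k_{i\ell})_2}{N_i(N_i+1)}.
$$

Since $A_{i\ell}=b_{i\ell}W_i$, independence and (A.8) give (A.9) in this case.

The remaining cases follow by downward induction on $\ell$, using $A_{i\ell}=b_{i\ell}A_{i,\ell+1}$ and $e_{i\ell}=\varepsilon$. If $k_{i,\ell+1}\ge2$, then

$$
\mathbb E_\varepsilon b_{i\ell}^2\to(k_{i\ell})_2/(k_{i,\ell+1})_2,
$$

and independence gives (A.9). If $k_{i,\ell+1}=1$, then $k_{i\ell}=1$ and $\mathbb E_\varepsilon A_{i\ell}^2\le\mathbb E_\varepsilon A_{i,\ell+1}^2\to0$, as required.

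Substituting (A.8) and (A.9) into (A.4), and comparing with (A.5), we obtain

$$
(n)_2\big\{\mathbb E_\varepsilon\mathbf T(p)-\widehat{\mathbf T}(\nu)\big\}
\to2\sum_{i<s}N_i\big(S_{iL_i}-K_{is}\big).
$$

The right side is zero by (A.6). $\square$

Now integrate (2.1) against the prior (A.7). Every nonzero term is integrable, so

$$
\sum_{\nu\in\mathcal S_0}m_\varepsilon(\nu)
\Big\{h(\nu)+2\big\langle g(\nu),\,\mathcal L\big(\widehat{\mathbf T}(\nu)-\mathbb E_\varepsilon\mathbf T(p)\big)\big\rangle\Big\}\le0.
$$

By Lemma A.2, each expression in braces tends to $h(\nu)>0$. The set $\mathcal S_0$ is finite and nonempty, and every weight $m_\varepsilon(\nu)$ is positive. The sum is therefore positive for small $\varepsilon$, a contradiction.

This proves the claim, and hence (A2). Theorem 2.1 completes the proof. $\square$

### A.3. Proof of Theorem 3.3

We again verify (A2). To treat both statistics together, set $e=1$ for $T=\widehat\rho$ and $e=0$ for $T=\widetilde\rho$.

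**Step (i): the template.** Add two cells to the anchors. The cell $+$ has direction $(1,1)$ and lies above and to the right of all anchors. The cell $-$ has direction $(1,-1)$ and lies above and to the left of all other cells.

Let $c=(c_1,\dots,c_n)$ be the anchor counts, with total $s$. Suppose $i$ observations lie in the cell $+$, and put $k=s+i$. We claim that

$$
V_i:=\frac{1+T}{2}=\frac{(k+e)_3-D(c)}{(n+e)_3},
\tag{A.10}
$$

where $D(c)\ge0$ does not depend on $i$.

Consider first $\widetilde\rho$. A triple containing a point of the cell $-$ has $\phi=-1$. Any other triple containing a point of the cell $+$ has $\phi=1$. So (A.10) holds with $D(c)$ equal to six times the number of triples of anchor observations with $\phi=-1$.

For $\widehat\rho$, reversing the second ranking gives

$$
(n^3-n)(1+\widehat\rho)=6\sum_a(R_a+S_a-n-1)^2.
$$

Points of the cell $-$ contribute zero. Let $R'_a,S'_a$ be the ranks among the other $k$ points. The right side then equals

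$$
6\sum_a(R'_a+S'_a-k-1)^2=2(k^3-k)-6\sum_a(R'_a-S'_a)^2.
$$

Points of the cell $+$ take the top ranks and have $R'_a=S'_a$. Hence (A.10) holds with $D(c)=3\sum_a(R'_a-S'_a)^2$.

**Step (ii): isolating one vector of anchor counts.** Suppose that a defect $(g,h)$ has $h\not\equiv0$. Put $w_j=(n+1)^j$, so that $w\cdot c$ determines $c$. Among the count vectors with $h>0$, choose the anchor counts $c$ for which $w\cdot c$ is least. Put $N=n-s$. Write $g_i$ and $h_i$ for the values at anchor counts $c$ with $i$ points in the cell $+$.

Give anchor $j$ probability $\eta^{w_j}$, and divide the remaining probability between $+$ and $-$ in proportions $a$ and $1-a$. As $\eta\downarrow0$, the estimand tends to $2a^3-1$. Dividing (2.1) by $\eta^{w\cdot c}$ and taking this limit gives

$$
\sum_{i=0}^N\binom Ni a^i(1-a)^{N-i}\big\{h_i+4g_i(V_i-a^3)\big\}\le0,
\qquad 0<a<1.
\tag{A.11}
$$

Let $i_0$ and $i_1$ be the least and greatest indices with $h_i>0$. The leading terms of (A.11) as $a\downarrow0$ and as $a\uparrow1$ give

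$$
h_{i_0}+4g_{i_0}V_{i_0}\le0,
\qquad
h_{i_1}+4g_{i_1}(V_{i_1}-1)\le0.
$$

Since $0\le V_i\le1$, it follows that

$$
g_{i_0}<0,\qquad V_{i_0}>0,\qquad g_{i_1}>0.
\tag{A.12}
$$

**Step (iii): a differential inequality.** Define

$$
y(t)=\sum_{i=i_0}^{i_1}\binom Ni g_i\,t^{s+e+i}.
$$

In (A.11), drop the nonnegative terms $h_i$, put $a=t/(1+t)$, and use (A.10). This yields

$$
t^3y'''(t)\le\Big\{D(c)+(n+e)_3\Big(\frac t{1+t}\Big)^3\Big\}\,y(t),
\qquad t>0.
\tag{A.13}
$$

Because $V_{i_0}>0$, we have $s+e+i_0\ge3$. Thus $y(0)=y'(0)=y''(0)=0$. By (A.12), $y$ is negative for small $t>0$ and positive for large $t$. It therefore has a first positive zero $t_0$.

On $(0,t_0)$, inequality (A.13) gives $y'''\le0$. Integrating twice gives $y'\le0$ there. Hence $y(t_0)\le y(t_0/2)<0$, a contradiction.

Every defect therefore has $h\equiv0$. This proves (A2), and Theorem 2.1 applies. $\square$
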